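# Limit theory for the empirical extremogram at growing lags in heavy-tailed long memory linear time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the empirical extremogram of a heavy-tailed long memory linear time series when the lag grows with the sample size and the threshold is an arbitrary intermediate sequence. We prove a reduction principle with two terms: a multiple of the sample mean, and a sum of independent cluster counts. The second term has a stable, a Gaussian or, at lags comparable with the longest cluster in the sample, a compound Poisson limit. For rectangular sets we allow sample quantiles as thresholds, and we determine exactly the lags at which the estimator is consistent and the thresholds and lags at which the sample mean determines the limit. At fixed lags we obtain the central limit theorems of Scheffel, Oesting and Stupfler for a larger range of thresholds and under weaker smoothness conditions.

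## 1 Introduction

Long memory is a property of large lags. At central levels it shows in the slow decay of the autocorrelation function. At extreme levels it shows in the slow decay of the extremogram of Davis and Mikosch (2009),
$$
\gamma_{A,B}(h)=\lim_{v\to\infty}\frac{\mathbf P[\mathbf X_0\in vA,\ \mathbf X_h\in vB]}{\mathbf P[X_0>v]},\qquad \mathbf X_t=(X_t,\dots,X_{t+T-1}),\quad A,B\subset\mathbb R^T .
$$
The choice $T=1$, $A=B=(1,\infty)$ gives the tail dependence coefficient $\chi(h)$. Estimators are built from the counts
$$
S_n(v)=\sum_{t=1}^{n-h-T+1}\mathbb 1\{\mathbf X_t\in vA,\ \mathbf X_{t+h}\in vB\},\qquad S_n^0(v)=\sum_{t=1}^n\mathbb 1\{X_t>v\}.
$$
A deterministic threshold $u$ gives $\widehat\gamma_{A,B}(h)=S_n(u)/S_n^0(u)$, and an order statistic gives $\widetilde\gamma_{A,B}(h)=S_n(X_{n-k:n})/k$.

Under mixing conditions these estimators are asymptotically normal at fixed lags (Davis and Mikosch, 2009; Drees, 2015). The closest work to ours is Scheffel, Oesting and Stupfler (2026), cited below as SOS, which builds on their univariate theory (2025). They consider linear time series with tail index $\nu$ and memory parameter $d$, and show that the centered count behaves like a multiple of the sample mean. Their lag is fixed and their threshold must grow slowly. For $\nu=3/2$ and $d=1/5$, their condition forces $k>n^{0.99}$.

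In this work we let the lag grow and admit every intermediate threshold. Put $\beta=\nu(1-d)$. The longest cluster of exceedances in the sample has length of order $k^{1/\beta}$. For lags up to this order, under a further condition that is void for $\nu<2$, we prove that
$$
S_n(u)-\mathbf ES_n(u)=D_n(u)\sum_{t=1}^nX_t+\sum_{i=1}^n\big(K_n(\varepsilon_i)-\mathbf EK_n(\varepsilon)\big)+\text{remainder},
$$
where $K_n(x)$ counts the joint exceedances that an innovation of size $x$ produces on its own. This has three consequences.

1. The limit law changes with the lag. At lags of order $k^{1/\beta}$ the cluster term has a compound Poisson limit, whatever the values of $\nu$ and $d$.
2. For rectangular sets, the extremogram at level $u$ approximates $\gamma_{A,B}(h)$ in ratio if and only if $h^{\beta-1}k/n\to0$. Given this, both estimators are ratio consistent if and only if $h=o(k^{1/\beta})$. Our expansion covers this whole range.
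3. For rectangular sets we find the exact condition under which the limit of SOS persists. At a fixed lag in the example above, it reads $k/n^{0.96}\to\infty$.

Several ideas come from earlier work. The martingale decomposition is that of Ho and Hsing (1997) and Koul and Surgailis (2001), which SOS also use. Surgailis (2002, 2004) discovered, for fixed bounded functions, that single large innovations produce stable limits of index $\nu(1-d)$. Stable limits for sample autocovariances of duration-driven processes at fixed lags appear in Hsieh, Hurvich and Soulier (2007). Wang and Samorodnitsky (2026) describe the clusters of large deviations that one large innovation creates under long memory. To obtain bounds that are uniform in the lag, we estimate probabilities only, and pass to derivatives by the classical inequalities of Glaeser and of Landau and Kolmogorov.

Section 2 sets up the model and Section 3 states the reduction principles. Section 4 derives the limit laws, and Section 5 treats rectangular sets and random thresholds. All proofs are in the supplementary material.

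## 2 Model and main assumptions

### 2.1 Notation

The norm $|\cdot|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$. Constants hidden in $\lesssim$ and $\asymp$ do not depend on $n$, the threshold or the lag. The letter $c$ denotes a positive constant that may change from line to line.

### 2.2 Assumptions on the model

Let $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$, where the $\varepsilon_t$ are independent copies of $\varepsilon$, $a_0=1$, and $a_j=0$ for $j<0$. Put $\mathbf a_j=(a_j,\dots,a_{j+T-1})$.

**Assumption 1 (Innovations).** The law of $\varepsilon$ is symmetric and has a density $f_\varepsilon$ of bounded variation. Moreover $x^\nu\mathbf P[|\varepsilon|>x]\to L\in(0,\infty)$ for some $\nu\in(1,\infty)\setminus\{2\}$.

**Assumption 2 (Long memory).** With $\alpha=\nu\wedge2$, we have $j^{1-d}a_j\to c_a\neq0$ for some $d\in(0,1-1/\alpha)$.

**Assumption 3 (Tail of the density).** $x^{\nu+1}f_\varepsilon(x)\to\nu L/2$ as $x\to\infty$.

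Assumptions 1 and 2 follow from the first two assumptions of SOS. Assumption 3 is used only for rectangular sets. It holds if $\varepsilon$ is unimodal, which is the case in which SOS verify their gradient conditions. We write
$$
b=1-d,\qquad \beta=\nu b,\qquad H=d+1/\alpha,\qquad \mu(\mathrm dz)=\tfrac{\nu L}{2}|z|^{-\nu-1}\mathrm dz,\qquad \mu_*=\tfrac L2\sum_j|a_j|^\nu .
$$
Then $1<\alpha b<2$, $\beta\ge\alpha b$ and $H<1$. It is classical that $\mathbf P[X_0>v]\sim\mu_*v^{-\nu}$, and that $n^{-H}\sum_{t\le n}X_t$ converges to a symmetric $\alpha$-stable variable $Z_\alpha$, which is Gaussian if $\nu>2$. See SOS, Theorem 3.1 and Section 4.1.

### 2.3 Assumptions on thresholds, lags and sets

For a threshold $u=u_n$ and an integer lag $h=h_n\ge0$, put
$$
p=u^{-\nu},\qquad k=\lfloor n\mathbf P[X_0>u]\rfloor,\qquad m=(np)^{1/\beta},\qquad \bar h=h+1,\qquad q=\bar h^{1-\beta}+p .
$$

**Assumption 4 (Thresholds and lags).** We have $u\to\infty$ and $np\to\infty$. The lag is constant or tends to infinity, $h=O(m)$, and $p\bar h^{\beta-\alpha b}\to0$.

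**Remark 2.1 (Assumption 4).** Every lag sequence has a subsequence that is constant or tends to infinity. The last condition is automatic if $\nu<2$. For any $\nu$ it follows from $p\bar h^{\beta-1}=O(1)$.

Throughout, $A$ and $B$ are Borel sets bounded away from $0$.

**Definition 2.2 (Classes of sets).** The set $A$ is *regular* if $\{z\in\mathbb R:z\mathbf e\in\partial A\}$ is Lebesgue-null for $\mathbf e=\mathbf 1$ and for every $\mathbf e=\mathbf a_j$. It is *rectangular* if $A=\prod_r(\mathfrak a_r,\infty)$ with levels $\mathfrak a_r\in(0,\infty)\cup\{-\infty\}$, not all equal to $-\infty$.

Rectangular sets are regular. We speak of *the rectangular case* when $A$ and $B$ are rectangular and Assumption 3 holds.

## 3 Reduction principle at growing lags

### 3.1 A pointwise reduction principle

We first describe the mechanism informally. Small innovations move the series almost rigidly. This changes the probability $\pi_n(v)=\mathbf P[\mathbf X_0\in vA,\mathbf X_h\in vB]$ at the rate
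$$
D_n(v)=\frac{\mathrm d}{\mathrm dy}\,\mathbf P[\mathbf X_0+y\mathbf 1\in vA,\ \mathbf X_h+y\mathbf 1\in vB]\Big|_{y=0},
$$
which exists by Lemma A.2. A large innovation $x$ keeps the series at the level $u$ for about $\ell(x)=|x/u|^{1/b}$ steps. It contributes about
$$
K_n(x)=\sum_{j\in\mathbb Z}\mathbb 1\{x\mathbf a_j\in uA,\ x\mathbf a_{j+h}\in uB\}
$$
joint exceedances. The variable $\ell(\varepsilon)$ has tail index $\beta$, and its largest value in the sample is of order $m$.

Define
$$
\mathcal R_n(v)=S_n(v)-\mathbf ES_n(v)-D_n(v)\sum_{t=1}^nX_t,\qquad \mathcal K_n=\sum_{i=1}^n\big(K_n(\varepsilon_i)-\mathbf EK_n(\varepsilon)\big).
$$
The scale of $\mathcal K_n$ is
$$
\sigma_n=\begin{cases}m,&\beta<2,\\ m\,(1+\log_+(m/\bar h))^{1/2},&\beta=2,\\ (np\,\bar h^{2-\beta})^{1/2},&\beta>2.\end{cases}
$$
Put $\rho_n=0$ if $\nu<2$ or $d<1/4$. Otherwise fix any $\delta\in(0,1/2-d)$ and put $\rho_n=n^{2d+\delta}pq/u$ in the rectangular case and $\rho_n=n^{2d+\delta}pq$ in general.

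**Theorem 3.1 (Two-term reduction principle).** *Let Assumptions 1, 2 and 4 hold.*

*(i) For all Borel sets $A,B$ bounded away from $0$, $\ \mathcal R_n(u)=O_{\mathbf P}(\sigma_n+\rho_n)$.*

*(ii) If $A$ and $B$ are regular, then $\mathcal R_n(u)=\mathcal K_n+o_{\mathbf P}(\sigma_n+\rho_n)$.*

### 3.2 Locally uniform reduction principle

A sample quantile contains the sample mean as a random shift. The next result allows us to insert such a shift.

**Theorem 3.2.** *In the rectangular case, let Assumptions 1, 2 and 4 hold. For every deterministic $v_n\sim u$ and every $\kappa\in(0,1)$,*
$$
\sup_{|z|\le n^{-\kappa}}|\mathcal R_n(v_n+z)-\mathcal K_n|=o_{\mathbf P}(\sigma_n+\rho_n).
$$

## 4 Limit theory for extremogram-type estimators

### 4.1 Limit laws of the two terms

Let $\Pi$ be a Poisson random measure on $(-\infty,1]\times(\mathbb R\setminus\{0\})$ with intensity $\mathrm ds\,\mu(\mathrm dz)$, and let $\widetilde\Pi$ be its compensated version. Put
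$$
\psi(z,\lambda)=\mathrm{Leb}\{s>0:\ c_azs^{-b}\mathbf 1\in A,\ c_az(s+\lambda)^{-b}\mathbf 1\in B\},\qquad
\Lambda(\lambda)=\int_{[0,1]\times\mathbb R}\psi(z,\lambda)\,\mathrm d\widetilde\Pi .
$$
For $\lambda>0$ this is a centered compound Poisson variable. For $\lambda=0$ and $\beta<2$ it is totally skewed $\beta$-stable, or zero. If $\nu<2$, we realize $Z_\alpha$ as
$$
Z_\alpha=\frac{c_a}d\int\big((1-s)^d-(-s)_+^d\big)z\,\mathrm d\widetilde\Pi .
$$
If $\nu>2$, we take $Z_\alpha$ independent of $\Pi$.

**Theorem 4.1 (Joint limit).** *Let Assumptions 1, 2 and 4 hold, let $A,B$ be regular, and let $h/m\to\lambda$.*

*(i) If $\lambda>0$ or $\beta<2$, then $(n^{-H}\sum_{t\le n}X_t,\ \mathcal K_n/m)\to_d(Z_\alpha,\Lambda(\lambda))$. This holds jointly for finitely many sets and lag sequences.*

*(ii) If $\lambda=0$ and $\beta\ge2$, then $(n^{-H}\sum_{t\le n}X_t,\ \mathcal K_n/\sigma_n)\to_d(Z_\alpha,\varsigma N)$, where $N$ is standard normal and independent of $Z_\alpha$, and*
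$$
\varsigma^2=\begin{cases}L\,(\psi(1,0)^2+\psi(-1,0)^2),&\beta=2,\\ \int\psi(z,1)^2\mu(\mathrm dz),&\beta>2,\ h\to\infty,\\ \bar h^{\beta-2}\int K_n(uz)^2\mu(\mathrm dz),&\beta>2,\ h\text{ constant}.\end{cases}
$$

In the last case $K_n(uz)$ does not depend on $n$. Theorems 3.1 and 4.1 together give the limit law of $S_n(u)$ whenever $\rho_n=O(\sigma_n+n^H|D_n(u)|)$.

**Remark 4.2 (The largest lags).** Suppose that $\lambda>0$ and $p\bar h^{\beta-1}=O(1)$. Then $pq\asymp m/n$, and (A.3) below gives $\rho_n+n^H|D_n(u)|=o(m)$. Hence
$$
(S_n(u)-\mathbf ES_n(u))/m\to_d\Lambda(\lambda)
$$
for all $\nu$, all $d$ and all regular sets.

### 4.2 The empirical extremogram

A superscript $0$ refers to the case $T=1$, $h=0$, $A=B=(1,\infty)$. Thus $D_n^0=f_{X_0}$. Put $\gamma_n=\mathbf ES_n(u)/\mathbf ES_n^0(u)$.

**Corollary 4.3 (Deterministic thresholds).** *Under the conditions of Theorem 3.1(ii), $S_n^0(u)/k\to_{\mathbf P}1$ and*
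$$
S_n^0(u)\big(\widehat\gamma_{A,B}(h)-\gamma_n\big)=\big(D_n(u)-\gamma_nf_{X_0}(u)\big)\sum_{t=1}^nX_t+\mathcal K_n-\gamma_n\mathcal K_n^0+o_{\mathbf P}(\sigma_n+\rho_n).
$$

The next result returns to the setting of SOS. We write $\phi_n=-\pi_n'$ when this derivative exists.

**Corollary 4.4 (Fixed lags).** *Let Assumptions 1, 2 and 4 hold with $h$ constant. Let $f_{X_0}$ be regularly varying, and suppose that*
$$
\sigma_n+\rho_n=o(n^Hu^{-\nu-1}).\tag{4.1}
$$
*Put $Z_n=n^{-H}\sum_{t\le n}X_t$.*

*(i) If $D_n(u)/f_{X_0}(u)\to\mathsf d$, then $S_n(u)-\mathbf ES_n(u)=n^Hf_{X_0}(u)(\mathsf dZ_n+o_{\mathbf P}(1))$.*

*(ii) Suppose that $vA$ and $vB$ decrease in $v$, and that $D_n(v)/f_{X_0}(u)\to\mathsf d$ and $\phi_n(v)/f_{X_0}(u)\to\mathsf e$ for every sequence $v\sim u$. Then*
$$
S_n(X_{n-k:n})-\mathbf ES_n(u)=n^Hf_{X_0}(u)\big((\mathsf d-\mathsf e)Z_n+o_{\mathbf P}(1)\big).
$$

**Remark 4.5 (Comparison with SOS).** The gradient conditions in Corollary 4.4 follow from Assumptions 4–7 of SOS. Their threshold condition is $u^{\nu+1}=o(n^{H-\kappa_0-\delta})$, with an explicit exponent $\kappa_0\ge1/(\alpha b)$. Since $2d\le1/(2b)$, we have $\sigma_n+\rho_n\lesssim n^{1/(\alpha b)+\delta}$, so their condition implies (4.1). Corollary 4.4 therefore contains their Theorems 4.2 and 4.8, from which their Theorem 4.10 follows by taking ratios.

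If $\beta\ne2$, and if $\rho_n=0$ or we are in the rectangular case, then (4.1) reads
$$
u=o(n^\vartheta),\qquad\vartheta=\frac{H-1/(\beta\wedge2)}{\nu+1-\nu/(\beta\wedge2)} .
$$
For $\nu=3/2$ and $d=1/5$ we get $\vartheta=2/75$, against $4/825$ in SOS. Theorem 5.4(iii) shows that $\vartheta$ cannot be increased.

## 5 Theory for rectangular sets under random thresholds

In this section we are in the rectangular case, and Assumptions 1 and 2 hold.

### 5.1 Sample quantiles as thresholds

**Theorem 5.1 (Random thresholds).** *Let Assumption 4 hold. Put $g=\gamma_{A,B}(h)$ if $h$ is constant, and $g=0$ if $h\to\infty$. Then*
$$
S_n(X_{n-k:n})-\mathbf ES_n(u)=\big(D_n(u)-\phi_n(u)\big)\sum_{t=1}^nX_t+\mathcal K_n-g\,\mathcal K_n^0+o_{\mathbf P}(\sigma_n+\rho_n).
$$
*If all finite levels of $A$ and $B$ equal $1$, then $D_n=\phi_n$.*

### 5.2 Cancellation of the linear term

For the tail dependence coefficient the linear term vanishes identically. Let $\widetilde\chi(h)$ be the estimator with random threshold, and put
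$$
\chi_n(h)=\mathbf P[X_h>u\mid X_0>u],\qquad m_*=\Big(k|c_a|^\nu\Big/\sum_j|a_j|^\nu\Big)^{1/\beta}\asymp m .
$$
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.

**Corollary 5.2 (Tail dependence coefficient).** *Let Assumption 4 hold with $h\to\infty$ and $h/m_*\to\lambda$, and let $\rho_n=O(\sigma_n)$. Put $E_n=k(\widetilde\chi(h)-\chi_n(h))$.*

*(i) If $\lambda>0$, then $E_n/m_*\to_d\sum_i(\Gamma_i^{-1/\beta}-\lambda)_+-\lambda^{1-\beta}/(\beta-1)$.*

*(ii) If $\lambda=0$ and $\beta<2$, then $E_n/m_*$ converges to the centered stable law with Lévy measure $\beta y^{-\beta-1}\mathrm dy$ on $(0,\infty)$.*

*(iii) If $\lambda=0$ and $\beta\ge2$, then $E_n$ is asymptotically centered normal. The variance is $2m_*^2\log(m_*/h)$ for $\beta=2$, and $2m_*^\beta h^{2-\beta}/((\beta-1)(\beta-2))$ for $\beta>2$.*

**Remark 5.3 (Scope of Corollary 5.2).** If $\nu<2$, the conditions reduce to $k\to\infty$, $k/n\to0$, $h\to\infty$ and convergence of $h/m_*$. For constant $h$, Theorem 5.1 gives the error the order $\sigma_n/k$ whenever $\rho_n=O(\sigma_n)$. This is the degenerate situation of SOS, Section 5.2.

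### 5.3 Sharpness

**Theorem 5.4 (Exact ranges).** *Let $u\to\infty$ and $np\to\infty$.*

*(i) Let $h\to\infty$. Then $\pi_n(u)/\mathbf P[X_0>u]\sim\gamma_{A,B}(h)$ if and only if $ph^{\beta-1}\to0$.*

*(ii) Let $h\to\infty$, $h\le n/2$ and $ph^{\beta-1}\to0$. Then $\widehat\gamma_{A,B}(h)/\gamma_{A,B}(h)\to_{\mathbf P}1$ if and only if $h=o(m)$. If $h/m\to\infty$, the ratio tends to $0$ in probability. The same statements hold for $\widetilde\gamma_{A,B}(h)$.*

*(iii) Let Assumption 4 hold and let $p\bar h^{\beta-1}\to0$. Then $D_n(u)\asymp u^{-\nu-1}\bar h^{1-\beta}$, and*
$$
\frac{S_n(u)-\mathbf ES_n(u)}{n^HD_n(u)}\to_dZ_\alpha\quad\Longleftrightarrow\quad\sigma_n=o\big(n^Hu^{-\nu-1}\bar h^{1-\beta}\big).
$$

**Remark 5.5 (What is not covered).** If $\nu>2$, $d\ge1/4$ and $\rho_n$ dominates both terms of an expansion, we obtain only an upper bound. This can happen when the linear term cancels. We also do not determine the fluctuations at lags that violate Assumption 4. By Theorem 5.4, such lags lie outside the range in which the estimators are asymptotically unbiased and consistent.

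## Supplementary Material

**Conventions.** If $h$ is constant, the event counted by $S_n(v)$ is $\{(X_t,\dots,X_{t+h+T-1})\in vC\}$ for a set $C$ that inherits the properties of $A$ and $B$. We may then assume that $h=0$ and $A=B=C$. In this case we put $\mathbf c_j=\mathbf a_j$ and $y'=y''=y$ for $y\in\mathbb R^T$. If $h\to\infty$, we put $C=A\times B$ and $\mathbf c_j=(\mathbf a_j,\mathbf a_{j+h})$, and we call $y',y''$ the two *blocks* of $y\in\mathbb R^{2T}$. In both cases
$$
S_n(v)=\sum_{t=1}^{n'}\mathbb 1\{W_t\in vC\},\qquad W_t=\sum_j\mathbf c_j\varepsilon_{t-j},\qquad n'=n-h-T+1 .
$$
Multiplying $u$ by a constant does not change the order of any scale. In the estimates we therefore assume that $|y'|\wedge|y''|>1$ on $C$, and that all finite levels of a rectangular $C$ exceed $1$.

Put $w_j=|\mathbf c_j|$. Then $w_j\lesssim j^{-b}$ for $j\ge1$, and
$$
\sum_jw_j^\alpha\lesssim1,\qquad \sum_j(|\mathbf c_j'|\wedge|\mathbf c_j''|)^\nu\lesssim\bar h^{1-\beta},\qquad \mathbf E[1\wedge(w_j\varepsilon)^2]\lesssim w_j^\alpha .
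$$
We drop the index $n$ from $\sigma_n$ and $\rho_n$. Under Assumption 4, $\Theta_n=q\bar h^{\beta-\alpha b}$ is bounded, and it tends to $0$ if $h\to\infty$. The definition of $\sigma$ gives $(\sigma^0)^2\lesssim\bar h^{\beta-\alpha b}\sigma^2$, and so
$$
m^2+np\bar h^{2-\beta}\lesssim\sigma^2,\qquad q(\sigma^0)^2\lesssim\Theta_n\sigma^2,\qquad p(\sigma^0)^2=o(\sigma^2).\tag{A.1}
$$
Finally, $\iota>0$ is a fixed number, small enough in terms of $\nu,d,\delta$ and $\kappa$.

## A Large values and smoothing

A *subsum* is a sum $Z=\sum_{j\in\mathcal J}\mathbf y_j$ with $\mathbf y_j=\mathbf c_j\varepsilon_{-j}\mathbb 1\{|\varepsilon_{-j}|\le x_j\}$ and $x_j\in(0,\infty]$. This section uses only that $u\to\infty$.

**Lemma A.1 (Large values).** *Let $c>0$, $N\ge1$ and $0<\eta\le c/N$. Uniformly over subsums,*
$$
\mathbf P\Big[\Big|\sum_{j\in\mathcal J}\mathbf y_j\mathbb 1\{|\mathbf y_j|\le\eta u\}\Big|>cu\Big]\lesssim\Big(u^{-\alpha}\sum_{j\in\mathcal J}w_j^\alpha\Big)^N\lesssim u^{-N}.\tag{A.2}
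$$
*The same holds with $\mathbf y_j$ replaced by one of its blocks or coordinates. Moreover $\mathbf P[|Z|>cu]\lesssim p$ and $\mathbf P[|Z'|\wedge|Z''|>cu]\lesssim pq$.*

*Proof.* In each coordinate the summands in (A.2) are independent, symmetric and bounded by $\eta u$. Their total variance is $V\lesssim u^{2-\alpha}\sum_{\mathcal J}w_j^\alpha$. Bennett's inequality gives the bound $2(eV/(c\eta u^2))^{c/\eta}$, which proves (A.2).

Take $N\ge2\nu$. Up to probability $O(u^{-N})$, a block of $Z$ exceeds $cu$ only if the same block of some $\mathbf y_j$ exceeds $\eta u$. This has probability $O(p)$. One index does so for both blocks with probability $O(p\bar h^{1-\beta})$, and two different indices do so with probability $O(p^2)$. ∎

**Lemma A.2 (Smoothing).** *There is $J_0$ with the following property. Call a subsum $Z$ smooth if it contains, without truncation, all terms with $j\in[0,J_0]$ or $j+h\in[0,J_0]$. Uniformly over smooth subsums and Borel sets $F$, the function $G(y)=\mathbf P[Z+y\in F]$ satisfies:*

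*(i) Its derivatives of orders $1,2,3$ are bounded.*

*(ii) If $G$ oscillates by at most $x$ on the unit ball around $y$, these derivatives are $O(x^{1-\iota})$ at $y$.*

*(iii) $|G(y+y_1)-G(y)|^2\lesssim(1\wedge|y_1|^2)\,(G(y)+G(y+y_1))$.*

*If $h\to\infty$ and $Z$ is only known to contain the terms with $j+h\in[0,J_0]$, then (iii) holds for $y_1'=0$.*

*Proof.* For every $j_0$, the vectors $\mathbf a_j$ with $j\ge j_0$ span $\mathbb R^T$. Otherwise $(a_j)$ would eventually satisfy a linear recurrence with constant coefficients. Since it tends to zero, it would decay geometrically, contrary to Assumption 2.

Fix an integer $r_0\ge3/\iota$. Choose disjoint sets $I_0,\dots,I_{r_0}\subset[0,J_0]$, each indexing a basis $(\mathbf a_j)_{j\in I_i}$. If $h\to\infty$, the vectors $\mathbf c_j$ with $j\in I_i\cup(I_i-h)$ form a block triangular matrix whose inverse is bounded uniformly in $h$. In both cases each index set contributes to $Z$ an independent vector whose density has uniformly bounded variation.

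The convolution of these $r_0+1$ densities has finite measures as derivatives up to order $r_0+1$. Hence $G\in C^{r_0}$ with bounded derivatives, which proves (i).

For (ii), the Taylor polynomial of $G-G(y)$ of degree $r_0-1$ is $O(x)$ on the ball of radius $x^{1/r_0}$ around $y$. By equivalence of norms on polynomials, its coefficients of order $i$ are $O(x^{1-i/r_0})$.

For (iii), the bound $0\le G(y)+\nabla G(y)\cdot z+c|z|^2$, valid for all $z$, gives Glaeser's inequality $|\nabla G|^2\lesssim G$. Thus $\sqrt G$ is Lipschitz and bounded by $1$, and (iii) follows. The last claim is the same argument in the second block alone. ∎

**Lemma A.3 (Local bound).** *In the rectangular case, for a subsum $Z$, a coordinate $r$, $|x|\ge u/8$ and $u^{-1}\le\tau\le2$,*
$$
\mathbf P\big[|Z_r-x|\le\tau,\ |Z'|\wedge|Z''|>u/8\big]\lesssim\tau pq/u .
$$

*Proof.* Apply (A.2) with $N\ge2\nu+2$. Up to a negligible event, there is an index $j$ with $|\mathbf y_{j,r}|>\eta u$, and an index $i$ whose other block exceeds $\eta u$. If $h=0$, take $i=j$. Condition on all innovations except $\varepsilon_{-j}$, which is then confined to an interval of length $2\tau/|\mathbf c_{j,r}|$.

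By Assumption 3, the pair $(i,j)$ contributes $O(\tau u^{-\nu-1}w_j^\nu\,pw_i^\nu)$ if $i\ne j$. If $i=j$, it contributes $O(\tau u^{-\nu-1}(|\mathbf c_j'|\wedge|\mathbf c_j''|)^\nu)$. Summation proves the claim. ∎

Put $\varrho(y)=pq$ if $|y|\le u/2$, $\varrho(y)=p$ if exactly one block of $y$ has norm at most $u/2$, and $\varrho(y)=1$ otherwise. Put $\omega_0=(pq)^{1-\iota}$. Let $\omega=(pq/u)^{1-\iota}$ in the rectangular case and $\omega=\omega_0$ otherwise.

For a smooth subsum and $G(y)=\mathbf P[Z+y\in uC]$, the three lemmas give
$$
G(y)\lesssim\varrho(y),\qquad|\nabla G(y)|\lesssim\varrho(y)^{1-\iota},\qquad|\nabla^iG(y)|\lesssim\omega\quad(i=1,2,3,\ |y|\le u/2).\tag{A.3}
$$
In the rectangular case we used that the oscillation of $G$ on the unit ball around $y$ is at most $\mathbf P[\operatorname{dist}(Z+y,\partial(uC))\le1]$. The bounds remain valid if the argument of $G$ is shifted by $o(u)$.

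## B Martingale bounds

For $g\ge0$ put
$$
\|g\|_n=\big(n\mathbf E[g(\varepsilon)^2;|\varepsilon|\le n^{1/\nu}]\big)^{1/2}+n\mathbf E[g(\varepsilon);|\varepsilon|>n^{1/\nu}].
$$
Note that $|x|\le n^{1/\nu}$ means $\ell(x)\le m$, and that $\mathbf P[\ell(\varepsilon)>z]\lesssim pz^{-\beta}$. Integration and (A.1) give
$$
\|\ell\,\mathbb 1\{\ell\ge c\bar h\}\|_n\lesssim\sigma,\qquad\sqrt p\,\|\ell\,\mathbb 1\{\ell\ge c\}\|_n\lesssim\sqrt p\,\sigma^0=o(\sigma).\tag{B.1}
$$
Let $r_n$ equal $n^{1/\beta}$, $\sqrt{n\log n}$ or $\sqrt n$ according as $\beta<2$, $\beta=2$ or $\beta>2$. Then $r_n\lesssim p^{-s}\sigma^0$ for some $s<1$. Together with (A.1), this gives
$$
\big\||x|^{1/b}\big\|_n\lesssim r_n,\qquad\omega_0r_n=o(\sigma).\tag{B.2}
$$

For $\theta\in(0,1]$, write $U=\mathcal O_\theta(s)$ if $U=U_1+U_2$ with $\mathbf E|U_1|\lesssim\theta s$ and $\mathbf EU_2^2\lesssim\theta s^2$. This implies
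$$
\mathbf P[|U|>xs]\lesssim\theta(x^{-1}+x^{-2}).\tag{B.3}
$$
Let $\mathcal F_i=\sigma(\varepsilon_i,\varepsilon_{i-1},\dots)$. For $\mathcal F_{-j}$-measurable variables $e_j$, let $e_{t,j}$ be the time shift of $e_j$ by $t$, and put
$$
\mathcal M(e)=\sum_{t=1}^{n'}\sum_j\big(e_{t,j}-\mathbf E[e_{t,j}\mid\mathcal F_{t-j-1}]\big).
$$

**Lemma B.1 (Martingale bounds).**

*(i) If $\mathbf Ee_j^2\le\theta z_j^2$, then $\mathbf E\mathcal M(e)^2\le\theta\sum_i(\sum_{t=1}^nz_{t-i})^2\le\theta n(\sum_jz_j)^2$.*

*(ii) If $\mathbf E[|e_j|^s\mid\varepsilon_{-j}=x]\le\theta g_j(x)^s$ for $s=1,2$, and $\sum_jg_j\le g$, then $\mathcal M(e)=\mathcal O_\theta(\|g\|_n)$.*

*Proof.* Grouping the terms by $i=t-j$ gives martingale differences. Orthogonality and Minkowski's inequality prove (i).

For (ii), split $e_j$ according to whether $|\varepsilon_{-j}|\le n^{1/\nu}$. For the first part use orthogonality, Minkowski's inequality given $\varepsilon_i$, and $\sum_i(\sum_tg_{t-i})^2\le ng^2$. For the second part use the triangle inequality in $L^1$. ∎

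The same splitting shows that $\sum_{i\le n}(g(\varepsilon_i)-\mathbf Eg(\varepsilon))=\mathcal O_1(\||g|\|_n)$.

For $\tau\in(0,1/2)$ let $Q_\tau(x)=\#\{j:\operatorname{dist}(\mathbf c_jx/u,\partial C)\le\tau\}$. If both blocks of $\mathbf c_jx$ are at least $u/2$, then $j>-T$ and $\bar h+|j|\lesssim\ell(x)$. The number of such $j$, and in particular $K_n(x)$ and $Q_\tau(x)$, is therefore at most a constant times
$$
\ell(x)\,\mathbb 1\{\ell(x)\ge c\bar h\}.\tag{B.4}
$$

**Lemma B.2 (Boundary count).** *If $A$ and $B$ are regular, then $\lim_{\tau\to0}\limsup_n\|Q_\tau\|_n/\sigma=0$.*

*Proof.* We have $Q_\tau\le Q_\tau^A+Q_\tau^B$, where $Q_\tau^A(x)=\#\{j:\operatorname{dist}(\mathbf a_jx/u,\partial A)\le\tau\}$. By Assumption 2,
$$
\limsup_{\ell(x)\to\infty}Q_\tau^A(x)/\ell(x)\le\max_\pm\mathrm{Leb}\{s>0:\operatorname{dist}(\pm c_as^{-b}\mathbf 1,\partial A)\le2\tau\}.
$$
By regularity the right side tends to $0$ with $\tau$. Given $\epsilon>0$, we can thus find $\ell_0$ such that $Q_\tau\le\epsilon\ell$ on $\{\ell\ge\ell_0\}$ for all small $\tau$. By (B.1) and (B.4), this part contributes $O(\epsilon\sigma)$.

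The part on $\{\ell<\ell_0\}$ vanishes for large $n$ if $h\to\infty$. If $h=0$, the function $z\mapsto Q_\tau(uz)$ is upper semicontinuous and does not depend on $n$. Hence
$$
\limsup_n\|Q_\tau\mathbb 1\{\ell<\ell_0\}\|_n^2/(np)\le\int_{|z|\le\ell_0^b}Q_\tau(uz)^2\mu(\mathrm dz).
$$
The integral tends to $0$ with $\tau$ by regularity, and $np\lesssim\sigma^2$. ∎

## C Proofs of the reduction principles

### C.1 Truncation

Fix $M\ge1$ and $J\ge J_0$, and put $R=\lceil Mm\rceil+h+J$. Choose $\eta\le1/4$ such that (A.2) holds with $c=1/4$ and some $N\ge\nu\vee\frac{\beta+2}{\alpha b-1}$. From now on
$$
\mathbf y_j=\mathbf c_j\varepsilon_{-j}\quad(j\le R),\qquad\mathbf y_j=\mathbf c_j\varepsilon_{-j}\mathbb 1\{w_j|\varepsilon_{-j}|\le\eta u\}\quad(j>R).
$$
Let $\widetilde W_t$ be the stationary process with $\widetilde W_0=\sum_j\mathbf y_j$. For a Borel set $F$ put $\mathbf d=\nabla_y\mathbf P[\widetilde W_0+y\in F]|_{y=0}$ and
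$$
\widetilde{\mathcal R}(F)=\sum_{t=1}^{n'}\big(\mathbb 1_F(\widetilde W_t)-\mathbf P[\widetilde W_0\in F]-\mathbf d\cdot W_t\big).
$$

We have $\mathbf P[W_0\ne\widetilde W_0]\lesssim pR^{1-\beta}\le M^{1-\beta}m/n$. By Lemma A.2(i), the truncation changes the gradient by at most a constant times this probability. Also, $\sum_{t\le n'}W_t$ is $O_{\mathbf P}(n^H)$, and each of its coordinates differs from $\sum_{t\le n}X_t$ by $O_{\mathbf P}(\bar h^H)=o_{\mathbf P}(m)$. Hence
$$
\sup_v|\mathcal R_n(v)-\widetilde{\mathcal R}(vC)|\le V_n+o_{\mathbf P}(m),\qquad\mathbf EV_n\lesssim M^{1-\beta}m,\tag{C.1}
$$
with a constant that does not depend on $M$ or $J$.

### C.2 The main estimate

**Proposition C.1.** *Let $\theta=\theta_n\in(0,1]$ and $F=F_n$. Suppose that for every smooth subsum $Z$, the function $G(y)=\mathbf P[Z+y\in F]$ satisfies*
$$
G\lesssim\theta\varrho\ \text{ everywhere},\qquad|\nabla G|+|\nabla^2G|\lesssim\theta\omega\ \text{ on }\{|y|\le u/2\}.\tag{C.2}
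$$
*Then $\widetilde{\mathcal R}(F)=\mathcal O_\theta(\sigma+\rho)$.*

*Proof.* Call a term *negligible* if it is $\mathcal O_\theta(s_n)$ with $s_n=o(\sigma+\rho)$. Put
$$
Y_j=\sum_{i>j}\mathbf y_i,\qquad G_j(y)=\mathbf P\Big[\sum_{i<j}\mathbf y_i+y\in F\Big],\qquad\Delta_j=G_j(Y_j+\mathbf y_j)-G_j(Y_j).
$$
Since $\mathbf E[\mathbb 1_F(\widetilde W_0)\mid\mathcal F_{-j}]=G_j(Y_j+\mathbf y_j)$, the martingale decomposition reads
$$
\widetilde{\mathcal R}(F)=\mathcal M\big((\Delta_j-\mathbf d\cdot\mathbf c_j\varepsilon_{-j})_j\big).
$$
Call $j$ *exceptional* if $j$ or $j+h$ lies in $(-T,J]$. Call any other index with $j+h>-T$ *near* if $j\le h+J$, and *far* otherwise. If $j$ is not exceptional, then $\widetilde W_0-\mathbf y_j$ is a smooth subsum.

*Step 1: large values in the linear term.* We have $|\mathbf d|\lesssim\theta\omega$. Since $1/2<b<1$,
$$
\sum_jw_j|x|\mathbb 1\{w_j|x|>1\}+\sum_j1\wedge(w_jx)^2\lesssim|x|^{1/b}.\tag{C.3}
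$$
By Lemma B.1(ii) and (B.2), replacing $\mathbf d\cdot\mathbf c_j\varepsilon_{-j}$ by $l_j=\mathbf d\cdot\mathbf y_j\mathbb 1\{|\mathbf y_j|\le1\}$ causes a negligible error. For non-exceptional $j$ we now write
$$
\Delta_j-l_j=e_j+\Delta_j\mathbb 1\{|\mathbf y_j|>\eta u\}.
$$

*Step 2: exceptional and near indices.* For exceptional $j$ we may replace $\Delta_j$ in $\mathcal M$ by $\mathbf E[\mathbb 1_F(\widetilde W_0)\mid\mathcal F_{-j}]$, whose second moment is $O(\theta pq)$. Also $\mathbf El_j^2\lesssim\theta pq\,w_j^\alpha$ for all $j$.

For near $j$, Lemma A.2(iii) applies to $G_j$ in the direction $\mathbf y_j$. Indeed, either $j>J$, or $j+h>J$ and $\mathbf y_j'=0$. For $|y|\le\eta u$ this gives
$$
\mathbf E[\Delta_j^2\mid\mathbf y_j=y]\lesssim(1\wedge|y|^2)\big(\mathbf P[\widetilde W_0-\mathbf y_j\in F]+\mathbf P[\widetilde W_0-\mathbf y_j+y\in F]\big)\lesssim\theta pq\,(1\wedge|y|^2).
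$$
Thus $\mathbf Ee_j^2\lesssim\theta pq\,w_j^\alpha$. Moreover $\sum_{j\le h+J}w_j^{\alpha/2}\lesssim\bar h^{1-\alpha b/2}$. By Lemma B.1(i), the exceptional indices and the near $e_j$ contribute $\mathcal O_\theta(s_n)$, where
$$
s_n^2=npq\,\bar h^{2-\alpha b}=\Theta_n\,np\,\bar h^{2-\beta}\lesssim\sigma^2 .
$$
This is negligible except when $h=0$ and $\beta>2$.

*Step 3: far indices.* Put $t_j=\mathbf P[|Y_j|>u/4]+\mathbf P[|Y_{j-1}|>u/4]$. By (A.2) and the choice of $\eta$,
$$
t_j\lesssim pj^{1-\beta}\quad(j\le R),\qquad t_j\lesssim pj^{-\beta-2}\quad(j>R).
$$
Independence and symmetry give $\mathbf E[1\wedge|Y_j|^2]\lesssim\sum_{i>j}w_i^\alpha\lesssim j^{1-\alpha b}$.

The function $G_j$ satisfies (C.2). In particular $G_j\lesssim\theta$, so Lemma A.2(iii) gives $|\nabla G_j|\lesssim\sqrt\theta$ and $|e_j|\lesssim\sqrt\theta(1\wedge|\mathbf y_j|)$ everywhere. Since $\mathbf d=\mathbf E\nabla G_j(Y_{j-1})$,
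$$
|\nabla G_j(0)-\mathbf d|\lesssim\theta\omega\,\mathbf E[1\wedge|Y_{j-1}|]+\sqrt\theta\,t_j .
$$
On $\{|Y_j|\le u/4\}$ we have $|\nabla G_j(Y_j)-\nabla G_j(0)|\lesssim\theta\omega(1\wedge|Y_j|)$. On this event we use Taylor's formula if $|\mathbf y_j|\le1$, and $G_j\lesssim\theta pq$ if $1<|\mathbf y_j|\le\eta u$. Altogether
$$
|e_j|\lesssim\theta\omega_0(1\wedge|\mathbf y_j|^2)+\sqrt\theta\,(1\wedge|\mathbf y_j|)\,\omega U_j+\sqrt\theta\,(1\wedge|\mathbf y_j|)\,U_j^*,
$$
where $U_j$ and $U_j^*$ are $\mathcal F_{-j-1}$-measurable, $\mathbf EU_j^2\lesssim j^{1-\alpha b}$ and $\mathbf E(U_j^*)^2\lesssim t_j$. Split $e_j$ into three parts, proportional to these three terms.

The first part is negligible by (C.3), Lemma B.1(ii) and (B.2).

For the second part apply Lemma B.1(i) with $z_j\asymp\omega j^{1/2-\alpha b}$. We have
$$
\sum_i\Big(\sum_{t=1}^nz_{t-i}\Big)^2\lesssim n\Big(\sum_{j\le2n}z_j\Big)^2+n^2\sum_{j>n}z_j^2 .
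$$
This gives $\mathcal O_\theta(\omega\sqrt n)$ if $\alpha b>3/2$, and $\mathcal O_\theta(\omega n^{2-\alpha b}\log n)$ otherwise. If $\nu<2$, then $2-\beta<1/\beta$. If $\nu>2$ and $d<1/4$, then $\alpha b>3/2$. In these two cases the scale is $O(\omega_0r_n)=o(\sigma)$. In the remaining case it is $\omega n^{2d}\log n=o(\rho)$, because $pq/u\ge n^{-3}$ and $\iota$ is small.

For the third part put $\kappa_1=(\alpha b-1)/2>0$. Lemma B.1(i) gives the scale
$$
\sqrt n\sum_{j>h+J}j^{-\alpha b/2}\sqrt{t_j}\lesssim\sqrt{np}\sum_{h+J<j\le R}j^{-\beta/2-\kappa_1}+1 .
$$
For $\beta<2$ this is $o(m)$. For $\beta\ge2$ it is $O(\sqrt{np}\,(h+J)^{1-\beta/2-\kappa_1}+1)$. So this part is negligible unless $h=0$ and $\beta>2$. In that case it is $\mathcal O_\theta(J^{-\kappa_1}\sigma+1)$, with a constant that does not depend on $J$ or $M$.

*Step 4: large innovations.* Let $j$ be non-exceptional and $|y|>\eta u$. Since $|\Delta_j|\le1$, for $s=1,2$,
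$$
\mathbf E[|\Delta_j|^s\mid\mathbf y_j=y]\le\mathbf P[\widetilde W_0-\mathbf y_j+y\in F]+\mathbf P[\widetilde W_0-\mathbf y_j\in F]\lesssim\theta\varrho(y)^{s/2}.
$$
There are $O(\ell(x)\mathbb 1\{\ell(x)\ge c\})$ indices with $w_j|x|>\eta u$. Those with $\varrho(\mathbf c_jx)=1$ are counted by (B.4). Lemma B.1(ii) therefore applies with
$$
g\lesssim\ell\,\mathbb 1\{\ell\ge c\bar h\}+\sqrt p\,\ell\,\mathbb 1\{\ell\ge c\}.
$$
By (B.1), the terms $\Delta_j\mathbb 1\{|\mathbf y_j|>\eta u\}$ contribute $\mathcal O_\theta(\sigma)$. ∎

### C.3 Proof of Theorem 3.1

By (A.3), the set $F=uC$ satisfies (C.2) with $\theta=1$. Proposition C.1 and (C.1) prove (i).

For (ii), put $\xi_j=\mathbb 1\{\mathbf y_j\in uC\}$, which vanishes for $j>R$. We compare $\widetilde{\mathcal R}(uC)$ with $\mathcal M(\xi)$.

*Non-exceptional indices.* If $|\widetilde W_0-\mathbf y_j|\le\tau u$ and $\operatorname{dist}(y,\partial(uC))>\tau u$, then $\widetilde W_0-\mathbf y_j+y$ lies in $uC$ exactly when $y$ does. By Lemma A.1,
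$$
\mathbf E[(\Delta_j-\xi_j)^2\mid\mathbf y_j=y]^{1/2}\le\mathbb 1\{\operatorname{dist}(y,\partial(uC))\le\tau u\}+c_\tau\sqrt p .
$$
After subtracting $\xi_j$, the terms of Step 4 therefore contribute $\mathcal O_1(\|Q_\tau\|_n+o(\sigma))$.

*Exceptional indices.* Unless $h=0$ and $\beta>2$, these are negligible by Step 2. So are the corresponding $\xi_j$, since $\mathbf E\xi_j\lesssim pq$.

Now let $h=0$ and $\beta>2$, so that $\sigma^2=np$ and there are no near indices. We claim that
$$
\mathbf E\Big(\mathbb 1_{uC}(\widetilde W_0)-\sum_i\xi_i\Big)^2=o(p).\tag{C.4}
$$
Choose $\eta'<1$ such that (A.2) holds with $c=\tau$ and $N=2\nu$. Let $\mathcal N$ be the number of $i$ with $|\mathbf y_i|>\eta'u$. Then $\mathbf E[\mathcal N^2;\mathcal N\ge2]\le2(\mathbf E\mathcal N)^2=O(p^2)$.

Suppose that $\mathcal N\le1$ and that the small terms have a sum of norm at most $\tau u$. Then the difference in (C.4) vanishes unless the large term is within $\tau u$ of $\partial(uC)$. So the left side of (C.4) is at most $\mathbf EQ_\tau(\varepsilon)+c_\tau p^2$. As $Q_\tau$ is integer valued, $n\mathbf EQ_\tau(\varepsilon)\le\|Q_\tau\|_n^2+\|Q_\tau\|_n$, and Lemma B.2 proves (C.4).

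In $\mathcal M$ we may replace $\Delta_j-\xi_j$ by the conditional expectation, given $\mathcal F_{-j}$, of the difference in (C.4). Also $\mathbf El_j^2\lesssim\omega^2=o(p)$. By Lemma B.1(i), each of the finitely many exceptional indices contributes a negligible term after $\xi_j$ is subtracted.

*Conclusion.* For $-T<j\le R$, the ranges $[1-j,n'-j]$ and $[1,n]$ differ in $O(R)$ points. Hence
$$
\mathbf E|\mathcal M(\xi)-\mathcal K_n|\lesssim Rp+npR^{1-\beta}\lesssim o(m)+M^{1-\beta}m .
$$
Combine this with (C.1) and Steps 1–3. Let first $n\to\infty$, and then $M,J\to\infty$ and $\tau\to0$, using Lemma B.2. ∎

### C.4 Proof of Theorem 3.2

Let $\mathfrak a$ be the vector of levels of $C$, with $-\infty$ replaced by $0$. Then $vC=uC+(v-u)\mathfrak a$.

For each $\tau$ and large $n$, the functions $K_n$ at the thresholds $v_n$ and $u$ differ by at most $Q_\tau$. By Lemma B.2 we may assume that $v_n=u$. By Theorem 3.1 and (C.1), it suffices to prove, for fixed $M$ and $J$, that
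$$
\sup_{|z|\le n^{-\kappa}}|\widetilde{\mathcal R}((u+z)C)-\widetilde{\mathcal R}(uC)|=o_{\mathbf P}(\sigma+\rho).
$$

Partition $[u-n^{-\kappa},u+n^{-\kappa}]$ dyadically until the mesh is at most $1/n$. This takes $O(\log n)$ levels. For an interval $[v_1,v_2]$ of one of these partitions, let $F=v_1C\setminus v_2C$. With $G$ as in (A.3),
$$
\mathbf P[Z+y\in F]=G(y-(v_1-u)\mathfrak a)-G(y-(v_2-u)\mathfrak a).
$$
By (A.3) and $\varrho\ge n^{-2}$, condition (C.2) holds with $\theta=(v_2-v_1)n^{\kappa/2}$. Proposition C.1 and (B.3) give
$$
\mathbf P\big[|\widetilde{\mathcal R}(F)|>(\sigma+\rho)/\log^2n\big]\lesssim(v_2-v_1)\,n^{\kappa/2}\log^4n .
$$
The sum of these probabilities over all intervals and levels is $O(n^{-\kappa/2}\log^5n)$. Since $\widetilde{\mathcal R}$ is additive in $F$, its oscillation over the finest grid is $O((\sigma+\rho)/\log n)$ with probability tending to one.

Inside a cell of the finest grid the count is monotone. By Lemma A.2(i), its mean varies by $O(1)$, and the linear term varies by $O(n^{-1}|\sum_tW_t|)=o_{\mathbf P}(1)$. This extends the bound to all $z$. ∎

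## D Proofs of the results in Section 4

**Proof of Theorem 4.1.** Let $r\to\infty$, $h/r\to\lambda$ and $z_n\to z\ne0$. Then
$$
K_n(ur^bz_n)/r\to\psi(z,\lambda).\tag{D.1}
$$
To see this, write the left side as an integral over $s$ with $j=\lfloor rs\rfloor$. By regularity the integrand converges for almost every $s$, and by (B.4) it has bounded support.

(i) We have $um^b=n^{1/\nu}$, and $\sum_{i\le n}\delta_{(i/n,\,\varepsilon_i/n^{1/\nu})}$ converges vaguely in distribution to $\Pi$ (Resnick, 2007, Chapter 6). By (D.1) with $r=m$, the part of $\mathcal K_n/m$ that comes from $|\varepsilon_i|>\tau n^{1/\nu}$ converges to the corresponding part of $\Lambda(\lambda)$. The means converge by (B.4), because $1/b<\nu$. The remaining part vanishes for small $\tau$ if $\lambda>0$. If $\beta<2$, its variance is $O(\tau^{(2-\beta)/b})$. Let $\tau\to0$.

If $\nu<2$, the sample mean is treated along with it. We have $n^{-H}\sum_tX_t=\sum_ig_{n,i}\,\varepsilon_i/n^{1/\nu}$, where $g_{n,i}=n^{-d}\sum_{t\le n}a_{t-i}$. These weights are $O((1+|i|/n)^{-b})$, and they converge to $\frac{c_a}d((1-s)^d-(-s)_+^d)$ as $i/n\to s$. Small innovations contribute variance $O(\tau^{2-\nu})$. The indices $i<-Mn$ contribute a variable $U$ with $\mathbf E[1\wedge U^2]\lesssim M^{1-\beta}$. This gives the joint limit.

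(ii) Here $m=o(\sigma)$. By (B.4), innovations with $\ell(\varepsilon_i)>m$ contribute $O(m)$ in $L^1$, and all other summands are $O(m)$. The squared means sum to $O(np^2\bar h^{2-2\beta})=o(\sigma^2)$. By Lindeberg's theorem it remains to show that
$$
n\mathbf E[K_n(\varepsilon)^2;\ell(\varepsilon)\le m]/\sigma^2\to\varsigma^2 .
$$
Let $\beta>2$. For constant $h$ the function $K_n(uz)$ is continuous almost everywhere, and for $h\to\infty$ we use (D.1) with $r=h$. In both cases (B.4) gives uniform integrability, since $2/b<\nu$.

Let $\beta=2$. The range $\ell\le M\bar h$ contributes $O(m^2\log M)=o(\sigma^2)$. By (D.1), on $\{\ell>M\bar h\}$ the ratio $K_n(x)/\ell(x)$ is uniformly close to $\psi(\operatorname{sign}x,0)$ when $M$ is large. Finally, each sign contributes $Lm^2\log(m/\bar h)(1+o(1))$ to $n\mathbf E[\ell^2;M\bar h<\ell\le m]$.

It remains to prove independence when $\nu>2$, in both (i) and (ii). In the sample mean we may replace $\varepsilon_i$ by $\varepsilon_i\mathbb 1\{|\varepsilon_i|\le cu\}$, with an error that vanishes in $L^2$. Let $U_i$ and $V_i$ be the uncentered contributions of $\varepsilon_i$ to the two normalized sums. For small $c$ we have $U_iV_i=0$. The joint characteristic function of $(U_i,V_i)$ then differs from the product of the marginal ones by
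$$
|\mathbf Ee^{\mathrm isU_i}-1|\,|\mathbf Ee^{\mathrm itV_i}-1|\lesssim p\,\mathbf EU_i^2 .
$$
These differences sum to $O(p)$. ∎

**Proof of Corollary 4.3.** The left side equals $(S_n-\mathbf ES_n)-\gamma_n(S_n^0-\mathbf ES_n^0)$, evaluated at $u$. Lemma A.1 gives $\gamma_n\lesssim q$, and (A.1) gives $q(\sigma^0+\rho^0)\lesssim\sigma+\rho$. Apply Theorem 3.1 to both counts. By (A.3), $\sigma^0+\rho^0+n^Hf_{X_0}(u)=o(np)$, so $S_n^0(u)/k\to_{\mathbf P}1$. ∎

**Proof of Corollary 4.4.** Karamata's theorem gives $f_{X_0}(u)\asymp u^{-\nu-1}$, so (i) follows from Theorem 3.1(i). For (ii), apply Theorem 3.1(i) at $v_\zeta=u+\zeta n^{H-1}$, for fixed $\zeta\in\mathbb R$:
$$
S_n^0(v_\zeta)=k+n^Hf_{X_0}(u)(Z_n-\zeta+o_{\mathbf P}(1)),\qquad
S_n(v_\zeta)=\mathbf ES_n(u)+n^Hf_{X_0}(u)(\mathsf dZ_n-\mathsf e\zeta+o_{\mathbf P}(1)).
$$
Both counts are monotone in $\zeta$, so a finite grid makes these expansions uniform on compact sets. Since $X_{n-k:n}\le v$ if and only if $S_n^0(v)\le k$, we have $X_{n-k:n}=v_{\widehat\zeta}$ with $\widehat\zeta=Z_n+o_{\mathbf P}(1)$. Insert $\widehat\zeta$ into the second expansion. ∎

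## E Proofs of the results in Section 5

Call a coordinate $r$ *active* if its level is finite. Put $s_j=\min_r|\mathbf c_{j,r}|/\mathfrak a_r$, the minimum being over active coordinates, if these entries of $\mathbf c_j$ all have the same strict sign. Put $s_j=0$ otherwise. By Assumption 2,
$$
\mu_h:=\tfrac L2\sum_js_j^\nu\asymp\bar h^{1-\beta}.
$$

**Lemma E.1 (Tail density).** *Let $u\to\infty$ and $v\sim u$.*

*(i) $0\le\phi_n(v)\asymp D_n(v)\lesssim pq/u$, and $|\phi_n'(v)|+|D_n'(v)|\lesssim\omega$.*

*(ii) If $p\bar h^{\beta-1}\to0$, then $\phi_n(v)\sim\nu\mu_hv^{-\nu-1}$ and $\pi_n(v)\sim\mu_hv^{-\nu}$. In particular $\gamma_{A,B}(h)=\mu_h/\mu_*$.*

*(iii) If $h\to\infty$, then $\pi_n(u)\ge(1-o(1))p\mu_h+cp^2$.*

*Proof.* (i) Let $G(y)=\mathbf P[W_0+y\in vC]$. Its partial derivatives are nonnegative, and
$$
D_n(v)=\sum_r\partial_rG(0),\qquad\phi_n(v)=\sum_r\mathfrak a_r\partial_rG(0),
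$$
with sums over the active coordinates. So $D_n\asymp\phi_n$, with equality if all finite levels equal $1$. The derivative bound is (A.3). With $\tau=1/u$, it yields
$$
\phi_n(v)=\tau^{-1}\big(\pi_n(v)-\pi_n(v+\tau)\big)+o(pq/u).\tag{E.1}
$$
Lemma A.3 bounds the first term by $O(pq/u)$.

(ii) The difference in (E.1) is the probability that $\min_rW_{0,r}/\mathfrak a_r\in(v,v+\tau]$. Fix a small $\epsilon>0$, and take $\eta$ small enough for (A.2) with $c=\epsilon$ and a large $N$. Call $j$ large if $w_j|\varepsilon_{-j}|>\eta u$. As in Lemma A.3, outcomes with two large indices contribute $O(\tau p^2/u)=o(\tau p\mu_h/u)$. By (A.2) we may also discard outcomes in which the small terms have a sum of norm above $\epsilon u$.

So exactly one index $j$ is large, and $s_j>0$. The event that all other terms are small, and that their sum $Z$ satisfies $|Z|\le\epsilon u$, has probability $1-O(p)$ uniformly in $j$. Condition on such a $Z$. By symmetry we may suppose that the active entries of $\mathbf c_j$ are positive.

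The function $x\mapsto\min_r(\mathbf c_{j,r}x+Z_r)/\mathfrak a_r$ is increasing and piecewise linear. Where its value lies in $(v,v+\tau]$, we have $s_jx=v(1+O(\epsilon))$, and its slope is $s_j(1+O(\epsilon))$. By Assumption 3, the conditional probability is therefore
$$
\tfrac{\nu L}2\,\tau s_j^\nu v^{-\nu-1}(1+O(\epsilon)+o(1)),
$$
uniformly in $j$. Sum over $j$ and let $\epsilon\to0$ to obtain the claim for $\phi_n$. The argument applies with $u$ replaced by any larger sequence. So the equivalence is uniform on $[v,\infty)$, and integration gives the claim for $\pi_n$.

(iii) In the same way, outcomes with exactly one large index contribute at least $(1-O(\epsilon)-o(1))p\mu_h$ to $\pi_n(u)$. Now fix $j_0\ge0$ such that all entries of $\mathbf a_{j_0}$ have the same strict sign. Let $\varepsilon_{-j_0}$ and $\varepsilon_{h-j_0}$ have this sign and modulus in $[Mu,2Mu]$, and let the remaining terms have a sum of norm at most $u$. For large fixed $M$, this event implies $W_0\in uC$. It has probability at least $cp^2$, with $c$ independent of $\epsilon$, and it has two large indices. ∎

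**Proof of Theorem 5.1.** Put $\bar X=n^{-1}\sum_tX_t=O_{\mathbf P}(n^{H-1})$. For deterministic $v\sim u$, apply Theorem 3.2 with $\kappa<1-H$ and $z=\bar X$. Taylor's formula and Lemma E.1(i) give
$$
S_n(v+\bar X)=n'\pi_n(v)+(D_n(v)-\phi_n(v))\,n\bar X+\mathcal K_n+o_{\mathbf P}(\sigma+\rho).\tag{E.2}
$$
Here the Taylor error is $O_{\mathbf P}(\omega n^{2H-1})$. If $\nu<2$, then $2H-1<1/\beta$, and if $\nu>2$, then $2H-1=2d$. So this error is $o_{\mathbf P}(\sigma+\rho)$, as in Step 3 above. Replacing $n'\phi_n(v)\bar X$ by $n\phi_n(v)\bar X$ costs $o_{\mathbf P}(m)$.

Define $\rho^0$ with $\delta/2$ in place of $\delta$, and put
$$
s^0=\sigma^0+\rho^0=o(np),\qquad v_\zeta=u+\frac{\zeta s^0}{nf_{X_0}(u)} .
$$
By Lemma E.1(ii), $f_{X_0}(v)\sim\nu\mu_*v^{-\nu-1}$, and so $v_\zeta\sim u$. For the marginal count, (E.2) becomes
$$
S_n^0(v_\zeta+\bar X)=k-\zeta s^0+\mathcal K_n^0+o_{\mathbf P}(s^0).
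$$

By (A.1), $qs^0\lesssim\sigma+\rho$, and $qs^0=o(\sigma+\rho)$ if $h\to\infty$. Lemma E.1 therefore gives
$$
n'(\pi_n(v_\zeta)-\pi_n(u))=-g\zeta s^0+o(\sigma+\rho).
$$
Replacing $v_\zeta$ by $u$ in the linear term of (E.2) causes an error of order
$$
\omega|v_\zeta-u|\,n^H\lesssim qs^0\,(pq/u)^{-\iota}n^{H-1}=o(\sigma+\rho).
$$
Hence
$$
S_n(v_\zeta+\bar X)=\mathbf ES_n(u)-g\zeta s^0+(D_n(u)-\phi_n(u))\,n\bar X+\mathcal K_n+o_{\mathbf P}(\sigma+\rho).
$$
By monotonicity both expansions are uniform for $\zeta$ in compact sets. The sequence $\mathcal K_n^0/s^0$ is tight. So the first expansion shows that $X_{n-k:n}=v_{\widehat\zeta}+\bar X$ with $\widehat\zeta=\mathcal K_n^0/s^0+o_{\mathbf P}(1)$. Insert $\widehat\zeta$ into the second. The last assertion of the theorem was shown in Lemma E.1(i). ∎

**Proof of Corollary 5.2.** We have $\mathbf ES_n(u)=k\chi_n(h)+o(m)$, so Theorem 5.1 gives $E_n=\mathcal K_n+o_{\mathbf P}(\sigma)$. Here $\psi(z,\lambda)=((c_az)_+^{1/b}-\lambda)_+$.

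The image of $\mu$ under $z\mapsto(c_az)_+^{1/b}$ has tail $\frac L2|c_a|^\nu y^{-\beta}$, and $(m_*/m)^\beta\to\frac L2|c_a|^\nu$. Now apply Theorem 4.1. For $\beta>2$ use
$$
\int_1^\infty(y-1)^2\beta y^{-\beta-1}\,\mathrm dy=\frac2{(\beta-1)(\beta-2)} .\qquad∎
$$

**Proof of Theorem 5.4.** Part (i) follows from Lemma E.1(ii) and (iii).

For the other parts, let $\mathfrak a^*$ and $\mathfrak b^*$ be the largest levels of $A$ and $B$. Then
$$
\psi(z,\lambda)=\Big((c_az/\mathfrak a^*)_+^{1/b}\wedge\big((c_az/\mathfrak b^*)_+^{1/b}-\lambda\big)\Big)_+ .
$$
So all limits of $\mathcal K_n/\sigma$ in Theorem 4.1 are nondegenerate, and $\mathbf E|\Lambda(\lambda)|^\beta=\infty$.

(ii) By passing to subsequences, assume that $h/m\to\lambda\in[0,\infty]$. We know that $S_n^0(u)/k\to_{\mathbf P}1$, and the proof of Theorem 5.1 for the marginal count gives $X_{n-k:n}/u\to_{\mathbf P}1$. Also $k\gamma_{A,B}(h)\asymp nph^{1-\beta}$.

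Let $\lambda<\infty$. Then Assumption 4 holds, $\mathbf ES_n(u)\sim k\gamma_{A,B}(h)$, and both $\rho$ and the linear terms are of smaller order than $nph^{1-\beta}$. The ratio $\sigma/(nph^{1-\beta})$ tends to $0$ if $\lambda=0$, and to a positive constant if $\lambda>0$. By Theorems 3.1, 4.1 and 5.1, the ratio of either estimator to $\gamma_{A,B}(h)$ tends to $1$ in the first case. In the second case it has a nondegenerate limit.

Let $\lambda=\infty$. Suppose that an innovation $\varepsilon_i$ contributes more than $\eta u$ to both blocks of some $W_t$ with $1\le t\le n'$. Then $i\le n$ and $|\varepsilon_i|\ge cu(h+(-i)_+)^b$. The probability that this happens for some $i$ is $O(nph^{-\beta})=O((m/h)^\beta)$, which tends to $0$. Outside this event, the proof of Lemma A.1 bounds the expectation of $S_n(u/2)$ by $O(np^2)=o(nph^{1-\beta})$. By monotonicity, both ratios tend to $0$ in probability.

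(iii) The order of $D_n(u)$ is given by Lemma E.1. Since $2d+\delta<H$, we have $\rho=o(n^HD_n(u))$. Sufficiency now follows from Theorem 3.1.

For necessity, suppose that along a subsequence $\sigma/(n^HD_n(u))\to c\in(0,\infty]$ and $h/m$ converges. Let $Y$ be the limit of $\mathcal K_n/\sigma$. If $c=\infty$, the normalized count is not tight. Otherwise it converges to $Z_\alpha+cY$. For $\nu>2$, the variable $Y$ is nondegenerate and independent of $Z_\alpha$. For $\nu<2$, we have $\mathbf E|Y|^\beta=\infty$, while $\mathbf E|Z_\alpha|^\beta<\infty$. In both cases the law of $Z_\alpha+cY$ differs from that of $Z_\alpha$. ∎
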